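\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Dist}{\operatorname{dist}}
\newcommand{\Cof}{\operatorname{cof}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of the hexagonal quantizer]{Quantization and gradient flows near the hexagonal lattice: a short proof of exponential stability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Caglioti, Golse and Iacobelli proved that the gradient flow of the limiting quantization energy in the plane brings small periodic deformations of the hexagonal lattice back to equilibrium at an exponential rate. We give a short, self-contained proof of this theorem, in which: (1) the linearized equation is read off a one-line formula for the energy density; (2) global existence and exponential decay both come from a single contraction argument. No regularity theory for parabolic systems is used, and the deformation only has to be small in the Lipschitz norm, instead of a fractional Sobolev norm.
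\end{abstract}

\maketitle

\section{Introduction}

To \emph{quantize} a probability density $\varrho$ is to replace it with a measure carried by finitely many points, at the least possible transport cost. For the quadratic cost, once the masses have been optimized, one is left with minimizing
$$
\int\Dist(y,\cX)^2\varrho(y)\,dy
$$
over the sets $\cX$ of given cardinality. The monograph \cite{GL} covers the theory and its applications. For a uniform density in the plane, the hexagonal lattice is asymptotically optimal as the number of points grows \cite{FT}.

\subsection{The gradient flow approach}

Caglioti, Golse and Iacobelli proposed to describe a configuration as the image of a reference lattice under a map $X$, to let the mesh tend to zero, and to study the $L^2$-gradient flow of the resulting functional of $X$. They treated the one-dimensional problem in \cite{CGI1}. In \cite{CGI2} they turned to the plane, where the flow is a quasilinear system with a nonconvex energy density, and proved that the hexagonal lattice is exponentially stable. Our purpose is to give an elementary proof of that theorem. The two preparatory theorems of \cite{CGI2} also have short proofs, which we include.

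\subsection{The planar problem: setting and main result}

Let $e_1=(1,0)$ and $e_2=(\frac12,\frac{\sqrt3}2)$, and set
$$
\scrL:=\bZ e_1\oplus\bZ e_2,\qquad\Pi:=\{x_1e_1+x_2e_2\,:\,|x_1|,|x_2|\le\tfrac12\}.
$$
The cell $\Pi$ has area $|\Pi|=\sqrt3/2$ and diameter $\sqrt3$. Periodic always means $\scrL$-periodic in the space variable. Matrices carry the Frobenius product $M:N$ and norm $|M|$, the divergence of a matrix field is taken row by row, and $\|u\|_{W^{1,\infty}}=\|u\|_\infty+\|\nabla u\|_\infty$. As in \cite{CGI2}, the admissible deformations are the $C^1$-diffeomorphisms $X\in\Diff^1(\bR^2)$ such that, for a small $\eta>0$,

\smallskip
(a) $X-\id$ is periodic;

(b) $\|X-\id\|_{W^{1,\infty}}<\eta$;

(c) $\int_\Pi X(x)\,dx=0$, or equivalently $X-\id$ has mean zero.

\smallskip
\noindent
With $R$ the rotation of angle $\pi/3$, the energy is
\begin{equation}\label{DefF}
\begin{gathered}
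\cF(X):=\int_\Pi F(\nabla X)\,dx,\\
F(M):=\tfrac1{48}\sum_{\omega\in\{e_1,e_2,e_1-e_2\}}|M\omega|^4\,\Phi(\omega,M)\big(3+\Phi(\omega,M)^2\big),\\
\Phi(\omega,M):=\sqrt{\frac{|MR\omega|^2|MR^T\omega|^2}{\frac34(\det M)^2}-1}.
\end{gathered}
\end{equation}
The first statement explains where it comes from.

\begin{thm}\label{T-Lim}
Let $X\in\Diff^1(\bR^2)$ satisfy (a) and (b) with $\eta$ small enough, and let $\cX_\eps:=X(\eps\scrL)$, where $1/\eps$ is a positive integer. Then
$$
\lim_{L\to\infty}\frac1{\pi L^2}\int_{B(0,L)}\Dist(y,\cX_\eps)^2dy=\frac1{|\Pi|}\int_{X(\Pi)}\Dist(y,\cX_\eps)^2dy,
$$
and
$$
\int_{X(\Pi)}\Dist(y,\cX_\eps)^2dy\sim\frac{\eps^2}{|\Pi|}\cF(X)\quad\text{as }\eps\to0.
$$
\end{thm}

The second one describes $F$ near the identity. We identify $\bR^2$ with $\mathbf C$, so that each real $2\times2$ matrix acts as $Mz=\alpha z+\beta\bar z$ for a unique pair $\alpha,\beta\in\mathbf C$.

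\begin{thm}\label{T-F}
For $M$ close to $I$,
\begin{equation}\label{Complex}
24\sqrt3\,F(M)=9\big(|\alpha|^4-|\beta|^4\big)-4\,\frac{|\alpha^3+\beta^3|^2}{|\alpha|^2-|\beta|^2}.
\end{equation}
In particular $F$ is smooth near $I$, and as $N\to0$
\begin{equation}\label{Taylor}
48\sqrt3\,F(I+N)=10+20\Tr N+10(\Tr N)^2+14\det N+3|N|^2+O(|N|^3).
\end{equation}
In terms of $S=\operatorname{diag}(1,-1)$, $m_0=\Tr(M^TM)$ and $m_1=\Tr(M^TMS)$, one also has
\begin{equation}\label{Traces}
192\sqrt3\,F(M)=12(2m_0-m_1)\det M-\frac{m_0^3-3m_0^2m_1+4m_1^3}{\det M}.
\end{equation}
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{CGI2}, up to two slips in the arXiv version of that paper.\footnote{There $\Pi$ is treated as having unit area, so that the factors $1/|\Pi|$ are missing, and the formula corresponding to \eqref{Traces} has $2S-I$ in place of $2I-S$, which would make $F(I)$ negative. Neither point affects the theorem on the gradient flow.} They are proved in sections \ref{S2}--\ref{S4}.

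\smallskip
We come to the main result. Since $\delta\cF/\delta X=-\Div(\nabla F(\nabla X))$, the $L^2$-gradient flow of $\cF$ is
\begin{equation}\label{Flow}
\partial_tX=\Div\big(\nabla F(\nabla X)\big),\qquad X(0,\cdot)=X^{in}.
\end{equation}
As in \cite[section 6]{CGI2}, solutions are understood in the weak sense. Precisely, $X-\id$ is periodic, Lipschitz in $x$, and continuous from $[0,\infty)$ to $L^2(\Pi)$, and the equation holds in the sense of distributions for $t>0$.

\begin{thm}\label{T-Flow}
There exist $\eta_0,C_*,\mu>0$ with the following property. Let $0<\eta\le\eta_0$, and let $X^{in}\in\Diff^1(\bR^2)$ satisfy (a), (c) and
\begin{equation}\label{Small}
\|\nabla X^{in}-I\|_\infty<\eta/C_*.
\end{equation}
Then \eqref{Flow} has exactly one global solution with $\sup_t\|\nabla X(t,\cdot)-I\|_\infty\le\eta_0$. For every $t\ge0$, the map $X(t,\cdot)$ belongs to $\Diff^1(\bR^2)$, satisfies (a--c), and
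\begin{equation}\label{Decay}
\|X(t,\cdot)-\id\|_{W^{1,\infty}}\le C_*e^{-\mu t}\,\|\nabla X^{in}-I\|_\infty.
\end{equation}
\end{thm}

This contains Theorem 1.3 of \cite{CGI2}. That theorem assumes $\|X^{in}-\id\|_{W^{\sigma,p}(\Pi)}\le\eps_0$ with $p>2$ and $\sigma>1+2/p$, which implies \eqref{Small} for small $\eps_0$ by Sobolev embedding. It asserts the existence and uniqueness of a solution satisfying (a--c), and exponential convergence in $L^\infty$. The proof of Theorem \ref{T-Flow} is in section \ref{S5}. It uses only the smoothness of $F$ near $I$ and the expansion \eqref{Taylor}, and is independent of Theorem \ref{T-Lim}.

\smallskip
In \cite{CGI2}, the density $F$ is first replaced, modulo null Lagrangians, by a uniformly convex function. One must then show that the modified flow stays in the region where nothing was changed. This takes Amann's local theory in $W^{\sigma,p}$ for short times, the $\eps$-regularity theory of Duzaar and Mingione and Campanato's criterion for later times, and two interpolation arguments. The survey \cite{I} follows the same strategy. The recent three-dimensional analogue of Ayd{\i}n and Iacobelli \cite{AI} also appeals to parabolic regularity and to smallness in a Sobolev norm. Here the original equation is solved for all times at once, in a norm which already controls $\|\nabla X-I\|_\infty$. That norm also contains a weight $t^{1/4}$, which forces the size of the perturbation to be halved after a fixed time. This gives the exponential decay.

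The method has clear precedents. Solving a quasilinear parabolic equation with small Lipschitz data by contraction in a scale-invariant space is the approach of Koch and Lamm \cite{KL}. Time-weighted H\"older norms are used for this purpose by Chen, Hu and Nguyen \cite{CHN}, and Lemma \ref{L-Lin} is a constant-coefficient estimate of their type, which we prove directly. The removal of the determinant as a null Lagrangian and the integration over right triangles come from \cite{CGI2}. The closed formula for the moment of an acute triangle, which Lemmas \ref{L-Closed} and \ref{L-Moment} together yield, is found in Edelsbrunner, Glazyrin, Musin and Nikitenko \cite{EGMN}. No result of these papers is used as an input.

\section{The contribution of one triangle of the deformed lattice}\label{S2}

Let $M$ be close to $I$, so that the triangle $T_M$ with vertices $0,Me_1,Me_2$ is acute. Its area is $A=\frac{\sqrt3}4\det M$, and its sides have lengths
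$$
\ell_1=|Me_1|,\qquad\ell_2=|Me_2|,\qquad\ell_3=|M(e_1-e_2)|.
$$
Let $\theta_i$ be the angle opposite to the $i$-th side, let $c_i=\cot\theta_i$ and $\Sigma=\ell_1^2+\ell_2^2+\ell_3^2$, and let $\rho=\ell_1\ell_2\ell_3/(4A)$ be the circumradius.

If the $i$-th side is $M\omega$, then the other two are $\pm MR\omega$ and $\pm MR^T\omega$. Hence $|MR\omega||MR^T\omega|\sin\theta_i=2A$, which means that $\Phi(\omega,M)=c_i$. Thus \eqref{DefF} reads
\begin{equation}\label{Cot}
48F(M)=\sum_i\ell_i^4c_i(3+c_i^2).
\end{equation}

\begin{lem}\label{L-Closed}
One has
\begin{equation}\label{Closed}
F(M)=\frac A6(\Sigma-4\rho^2)=\frac{A\Sigma}6-\frac{(\ell_1\ell_2\ell_3)^2}{24A}.
\end{equation}
\end{lem}

\begin{proof}
The circumcenter lies inside $T_M$, at distance $\ell_ic_i/2$ from the $i$-th side. Together with the laws of sines and cosines, this gives
$$
\sum_i\ell_i^2c_i=4A,\qquad\ell_i^2(1+c_i^2)=4\rho^2,\qquad2\ell_i^2=\Sigma-4Ac_i.
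$$
Therefore $\sum_i\ell_i^4c_i(1+c_i^2)=16A\rho^2$, while
$$
2\sum_i\ell_i^4c_i=\sum_i\ell_i^2c_i(\Sigma-4Ac_i)=4A\Sigma-4A(12\rho^2-\Sigma).
$$
Adding the two identities, we get $48F(M)=8A\Sigma-32A\rho^2$.
\end{proof}

\begin{lem}\label{L-Moment}
The integral over $T_M$ of the squared distance to the nearest vertex equals $\frac12F(M)$.
\end{lem}

\begin{proof}
Join the circumcenter to the vertices and to the midpoints of the sides. This cuts $T_M$ into six right triangles, and on each of them the nearest vertex of $T_M$ is the one it contains. Each of the two pieces resting on the $i$-th side contributes
$$
\int_0^{\ell_i/2}\int_0^{c_is}(s^2+r^2)\,dr\,ds=\tfrac1{192}\ell_i^4c_i(3+c_i^2).
$$
Sum these and compare with \eqref{Cot}.
\end{proof}

\section{The limiting functional $\cF$}\label{S3}

We prove Theorem \ref{T-Lim}. By (a), the set $\cX_\eps$ is invariant under $\scrL$, so that $\Dist(\cdot,\cX_\eps)^2$ is continuous and periodic. Its averages over large disks therefore converge to its mean over any fundamental domain. A bi-Lipschitz homeomorphism satisfying (a) sends fundamental domains to fundamental domains. Hence $X(\Pi)$ is one, and the first assertion follows.

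Tile the plane with the equilateral triangles $T$ of side $\eps$ and vertices in $\eps\scrL$. Let $X_\eps$ be the map which agrees with $X$ on $\eps\scrL$ and is affine on each $T$, with gradient $M_T$. For $j=1,2$, the vector $M_Te_j$ is the average of $(\nabla X)e_j$ along an edge of $T$. Hence $|M_T-I|=O(\eta)$, and $\nabla X_\eps\to\nabla X$ in $L^\infty$ as $\eps\to0$. For small $\eta$, the periodic map $X_\eps-\id$ is $\frac16$-Lipschitz. So $X_\eps$ is a homeomorphism of the plane which multiplies distances by a factor between $\frac56$ and $\frac76$.

A point of $T$ is within $\eps/\sqrt3$ of a vertex of $T$, and at least $\eps\sqrt3/2$ away from the lattice points which are not vertices of $T$. Since $\frac76\cdot\frac1{\sqrt3}<\frac56\cdot\frac{\sqrt3}2$, the point of $\cX_\eps$ nearest to any $y\in X_\eps(T)$ is a vertex of $X_\eps(T)$. This triangle is a translate of $\pm\eps T_{M_T}$, so Lemma \ref{L-Moment} gives
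$$
\int_{X_\eps(T)}\Dist(y,\cX_\eps)^2dy=\tfrac12\eps^4F(M_T)=\frac{\eps^2}{|\Pi|}\int_TF(\nabla X_\eps)\,dx.
$$
Summing over the triangles which fill the fundamental domain $[0,1]e_1+[0,1]e_2$, we obtain the exact identity
$$
\int_{X(\Pi)}\Dist(y,\cX_\eps)^2dy=\frac{\eps^2}{|\Pi|}\cF(X_\eps).
$$
As $\cF(X_\eps)\to\cF(X)>0$, the theorem is proved.

\section{The energy density and its gradient near the identity}\label{S4}

We prove Theorem \ref{T-F}. If $Mz=\alpha z+\beta\bar z$, then
$$
\Tr M=2\operatorname{Re}\alpha,\qquad\det M=|\alpha|^2-|\beta|^2,\qquad|M|^2=2(|\alpha|^2+|\beta|^2).
$$
For $|\omega|=1$ one has $|M\omega|=|\alpha\omega^2+\beta|$, and the squares of $e_1,e_2,e_1-e_2$ are the three cube roots of unity. Hence
$$
\Sigma=3(|\alpha|^2+|\beta|^2),\qquad\ell_1\ell_2\ell_3=|\alpha^3+\beta^3|,
$$
and \eqref{Closed} becomes \eqref{Complex}. Expanding in $\beta$, we find that
$$
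24\sqrt3\,F(M)=5|\alpha|^4-4|\alpha|^2|\beta|^2+O(|\beta|^3).
$$
For $M=I+N$ one has $Nz=(\alpha-1)z+\beta\bar z$ and $|\alpha|^2=1+\Tr N+|\alpha-1|^2$, so that
$$
24\sqrt3\,F(I+N)=5+10\Tr N+5(\Tr N)^2+10|\alpha-1|^2-4|\beta|^2+O(|N|^3).
$$
Since $10|\alpha-1|^2-4|\beta|^2=7\det N+\frac32|N|^2$, this is \eqref{Taylor}. Formula \eqref{Traces}, which is not needed below, follows from \eqref{Closed} on inserting $\Sigma=\frac32m_0$, $\ell_1^2=\frac12(m_0+m_1)$ and
$$
\ell_2^2\ell_3^2=4A^2+\tfrac14(\Sigma-2\ell_1^2)^2=\tfrac34(\det M)^2+\tfrac1{16}(m_0-2m_1)^2.
$$
Theorem \ref{T-F} is proved.

\smallskip
We can now write out the gradient flow. Set $a=\frac1{8\sqrt3}$ and $b=\frac5{12\sqrt3}$. Since $F$ is smooth near $I$, the expansion \eqref{Taylor} shows that
$$
\nabla F(I+N)=bI+aN+b(\Tr N)I+\tfrac7{24\sqrt3}\Cof N+Q(N),
$$
where $Q$ is smooth near a closed ball $\{|N|\le r_0\}$, with $Q(0)=0$ and $DQ(0)=0$. Here $\Cof N=\left(\begin{smallmatrix}N_{22}&-N_{21}\\-N_{12}&N_{11}\end{smallmatrix}\right)$, and $\Div\Cof\nabla u=0$ because distributional derivatives commute. Thus, for $X=\id+u$ with $|\nabla u|\le r_0$, the problem \eqref{Flow} is equivalent to
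\begin{equation}\label{EqU}
\partial_tu=a\Delta u+b\nabla\Div u+\Div Q(\nabla u),\qquad u(0)=u^{in}:=X^{in}-\id.
\end{equation}

\section{Stability and exponential convergence for small Lipschitz perturbations}\label{S5}

In this section we prove Theorem \ref{T-Flow}. The letter $C$ denotes absolute constants. Let $E$ be the Banach space of continuous, periodic, matrix-valued functions $W$ on $(0,\infty)\times\bR^2$ for which
$$
\|W\|_E:=\sup_{t>0}\Big(\|W(t)\|_\infty+t^{1/4}[W(t)]\Big)<\infty,\qquad[g]:=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^{1/2}}.
$$

\smallskip
\noindent
{\it Step 1: The linear system.}

The operator $-a\Delta-b\nabla\Div$ has symbol $\Lambda(\xi)=a|\xi|^2I+b\,\xi\otimes\xi$. Testing on $\xi$ and $\xi^\perp$, one sees that
$$
e^{-\Lambda(\xi)}=e^{-a|\xi|^2}I-\xi\otimes\xi\int_a^{a+b}e^{-s|\xi|^2}ds.
$$
This is a Schwartz function, hence the Fourier transform of a Schwartz function $K$. The kernel $K_t(x):=t^{-1}K(x/\sqrt t)$ has Fourier transform $e^{-t\Lambda}$, and $\|\nabla^kK_t\|_{L^1}\le Ct^{-k/2}$ for $k=0,1$. The derivatives of $K_t$ have integral zero, so that
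\begin{equation}\label{Kernel}
\|\nabla^kK_t*g\|_\infty\le[g]\int_{\bR^2}|\nabla^kK_t(y)|\,|y|^{1/2}dy\le Ct^{\frac14-\frac k2}[g],\qquad k=2,3.
\end{equation}

\begin{lem}\label{L-Lin}
Let $u^{in}\in C^1(\bR^2;\bR^2)$ be periodic with mean zero, and let $f\in E$ have columns $f_1,f_2$. Then
\begin{equation}\label{Duhamel}
u(t):=K_t*u^{in}+\sum_{j=1}^2\int_0^t\partial_jK_\tau*f_j(t-\tau)\,d\tau
\end{equation}
is periodic with mean zero, extends continuously to $t=0$ with $u(0)=u^{in}$, and solves $\partial_tu=a\Delta u+b\nabla\Div u+\Div f$ in the sense of distributions. Moreover $\nabla u\in E$, and for an absolute constant $C_0\ge1$,
\begin{equation}\label{LinEst}
\|\nabla u\|_E\le C_0\big(\|\nabla u^{in}\|_\infty+\|f\|_E\big).
\end{equation}
\end{lem}

\begin{proof}
The integral in \eqref{Duhamel} is $O(\sqrt t)$, and $K_t*u^{in}\to u^{in}$ uniformly as $t\to0$. On each Fourier coefficient, \eqref{Duhamel} is the variation of constants formula for $\partial_t\hat u=-\Lambda\hat u+\widehat{\Div f}$. This gives the equation and, at frequency zero, the conservation of the mean.

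We estimate the two terms of \eqref{Duhamel} separately. The gradient $g=K_t*\nabla u^{in}$ of the first one satisfies $\|g\|_\infty+t^{1/2}\|\nabla g\|_\infty\le C\|\nabla u^{in}\|_\infty$. Since $[g]^2\le2\|g\|_\infty\|\nabla g\|_\infty$, it obeys the required bound.

For the second one we may assume that $\|f\|_E=1$. Its gradient is $V(t)=\int_0^tg_\tau\,d\tau$, where $g_\tau=\sum_j\nabla\partial_jK_\tau*f_j(t-\tau)$. By \eqref{Kernel},
$$
\|g_\tau\|_\infty+\tau^{1/2}\|\nabla g_\tau\|_\infty\le C\tau^{-3/4}(t-\tau)^{-1/4}.
$$
The substitution $\tau=t/(1+v)$ turns $\tau^{-3/4}(t-\tau)^{-1/4}d\tau$ into the finite measure $v^{-1/4}(1+v)^{-1}dv$ on $(0,\infty)$, which does not depend on $t$. Hence $\|V(t)\|_\infty\le C$, and dominated convergence justifies both the differentiation under the integral sign and the continuity in $(t,x)$. Finally, let $\lambda=|x-y|/\sqrt t$, so that $|x-y|/\sqrt\tau=\lambda\sqrt{1+v}$. Then
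$$
\begin{aligned}
|V(t,x)-V(t,y)|&\le C\int_0^\infty\min\big(1,\lambda\sqrt{1+v}\big)\frac{dv}{v^{1/4}(1+v)}\\
&\le C\int_0^\infty\min\big(v^{-5/4},\lambda v^{-3/4}\big)\,dv=8C\lambda^{1/2}.
\end{aligned}
$$
In other words, $t^{1/4}[V(t)]\le8C$.
\end{proof}

\smallskip
\noindent
{\it Step 2: Global existence.}

For $|N|,|N'|\le r_0$, write
$$
Q(N)-Q(N')=B(N,N')(N-N'),\qquad B(N,N'):=\int_0^1DQ\big(N'+s(N-N')\big)ds.
$$
The map $B$ is Lipschitz and vanishes at $(0,0)$. Hence $B(W,W')$ has $E$-norm at most $Cr$ whenever $\|W\|_E,\|W'\|_E\le r\le r_0$. Since $[gh]\le\|g\|_\infty[h]+[g]\|h\|_\infty$, there is a constant $C_1$ such that, for these $W$ and $W'$,
\begin{equation}\label{NonLin}
\|Q(W)-Q(W')\|_E\le C_1r\,\|W-W'\|_E.
\end{equation}
Fix $\eta_0>0$ with
$$
\eta_0\le\min(r_0,\tfrac12),\qquad C_1\eta_0\le\min\big(a,\tfrac1{2C_0}\big).
$$

Let $u^{in}$ be as in Lemma \ref{L-Lin}, and assume that $\delta:=\|\nabla u^{in}\|_\infty\le\eta_0/(2C_0)$. For $W$ in the closed ball of $E$ with center $0$ and radius $2C_0\delta$, let $\Gamma(W):=\nabla u$, where $u$ is given by \eqref{Duhamel} with $f=Q(W)$. By \eqref{LinEst} and \eqref{NonLin},
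$$
\|\Gamma(0)\|_E\le C_0\delta,\qquad\|\Gamma(W)-\Gamma(W')\|_E\le\tfrac12\|W-W'\|_E.
$$
So $\Gamma$ is a contraction of this ball into itself. The function $u$ associated with its fixed point is a global solution of \eqref{EqU}, with mean zero and of class $C^1$ in $x$, and
\begin{equation}\label{Bound}
\|\nabla u(t)\|_\infty+t^{1/4}[\nabla u(t)]\le2C_0\delta\le\eta_0\qquad\text{for all }t>0.
\end{equation}

\smallskip
\noindent
{\it Step 3: Uniqueness.}

Let $u$ and $u'$ solve \eqref{EqU} with the same initial datum and $|\nabla u|,|\nabla u'|\le\eta_0$. Their difference $z$ satisfies $\partial_tz=\Div P$, where
$$
P:=a\nabla z+b(\Div z)I+Q(\nabla u)-Q(\nabla u')
$$
is bounded. Applied to constant matrices, \eqref{NonLin} shows that
$$
P:\nabla z\ge(a-C_1\eta_0)|\nabla z|^2\ge0.
$$
Mollify the equation in $x$, multiply it by the mollification of $z$, integrate, and let the mollification parameter tend to zero. This yields
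$$
\tfrac12\int_\Pi|z(t)|^2dx=-\int_0^t\int_\Pi P:\nabla z\,dx\,ds\le0,
$$
so that $u=u'$.

\smallskip
\noindent
{\it Step 4: Exponential decay and conclusion.}

Let $u$ be the solution of Step 2. Both $u(t)$ and $\nabla u(t)$ have mean zero, and $\Pi$ has diameter less than $2$. Hence, by \eqref{Bound},
$$
\|u(t)\|_\infty\le2\|\nabla u(t)\|_\infty,\qquad\|\nabla u(t)\|_\infty\le2[\nabla u(t)]\le4C_0t^{-1/4}\delta.
$$
At time $t_*:=(8C_0)^4$ we thus have $\|\nabla u(t_*)\|_\infty\le\delta/2$. So $u(t_*)$ is an admissible datum in Step 2, and by Step 3 the solution which it generates is $u(t_*+\cdot)$. By induction and \eqref{Bound},
$$
\|\nabla u(t)\|_\infty\le2C_0\,2^{-k}\delta\qquad\text{for }t\ge kt_*,\quad k=0,1,2,\dots
$$
This gives \eqref{Decay} with $\mu=(\ln2)/t_*$ and $C_*=12C_0$.

With this value of $C_*$, the assumption \eqref{Small} implies $\delta\le\eta_0/(2C_0)$, so that all of the above applies to $u^{in}=X^{in}-\id$. The map $X(t,\cdot)=\id+u(t)$ satisfies (a) and (c) by construction, and (b) by \eqref{Small} and \eqref{Decay}. It is a $C^1$-diffeomorphism of $\bR^2$ because $u(t)$ is of class $C^1$ with $\|\nabla u(t)\|_\infty\le\frac12$. Theorem \ref{T-Flow} is proved. \qed

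\end{document}
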